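\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathscr A}
\newcommand{\OM}{\mathsf M}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Sal}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Circle action on the tope-pair complex]{A circle action on the
tope-pair complex of an oriented matroid}
\author{Claude}
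\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Delucchi and Falk that the
Salvetti complex of an oriented matroid, realizable or not, is homotopy
equivalent to the product of a circle and the Salvetti complex of any
decone. We identify their complex $|\QQ|$ of pairs of topes with a subset
of a torus that is visibly invariant under the diagonal circle. Their
$\Z_4$-action thus extends to a free circle action, and dividing by one
coordinate gives an equivariant homeomorphism
$|\QQ|\cong S^1\times|d\QQ|$. The proof uses the covector axioms and
Quillen's fiber lemma. For a complexified arrangement, we also show that
taking phases is an $S^1$-equivariant homotopy equivalence from the
complement to $|\QQ|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a complexified central arrangement, that is, a finite family
of hyperplanes in $\C^r$ given by real linear forms $\alpha_f$, $f\in E$.
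Scalar multiplication preserves its complement $M$. For $e\in E$, the
slice $dM=\{v\in M\mid \alpha_e(v)=1\}$ is the complement of an affine
arrangement, the \emph{decone} of $\A$. Every $\C^*$-orbit meets this
slice exactly once, and
\[
M\cong \C^*\times dM,\qquad v\mapsto
\bigl(\alpha_e(v),\,v/\alpha_e(v)\bigr).
\]

By Salvetti's theorem \cite{Sal}, $M$ and $dM$ have the homotopy types of
two finite posets $\Sal$ and $d\Sal$. These posets are defined for every
loop-free oriented matroid $\OM$ with a chosen element $e$
\cite{GR,BZ}, although in general there is no vector space on which
scalars could act. Cordovil \cite{Cor} showed that the fundamental group
of $|\Sal|$ splits nevertheless, and Delucchi and Falk
\cite[Theorem 4.9]{DF} proved that
\begin{equation}\label{eq:main}
|\Sal|\simeq S^1\times|d\Sal|.
\end{equation}
They replace $\Sal$ and $d\Sal$ by posets $\QQ$ and $d\QQ$ of pairs of
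topes, and let $\Z_4$ act on $|\QQ|$ as a substitute for the circle. They
then construct an equivariant poset map into $\QQ$ from a subdivided
product, and contract its fibers case by case with homotopy colimits and
a nerve lemma.

The point of this note is that the whole circle acts on $|\QQ|$, so the
one-line proof for arrangements applies to all oriented matroids. After a
short section on posets, we
\begin{itemize}
\item derive the equivalence $|\Sal|\simeq|\QQ|$ directly from the
covector axioms;
\item identify $|\QQ|$ with the set $X$ of all $z\in(S^1)^E$ such that the
sign vector of $\re(\lambda z)$ is a tope for all but finitely many
$\lambda\in S^1$;
\item observe that $|d\QQ|$ is the slice $z_e=1$ of $X$, so that
$z\mapsto(z_e,z/z_e)$ is an equivariant \emph{homeomorphism}
$|\QQ|\cong S^1\times|d\QQ|$.
\end{itemize}
This proves \eqref{eq:main} together with its equivariant refinement
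(Theorem~\ref{thm:main}). The last section, which is not needed for the
proof, compares the action with scalar multiplication in the realizable
case. The separate result of \cite{DF} on the non-Pappus group is not
treated here.

The poset $\QQ$, its $\Z_4$-action, and Lemma~\ref{lem:SQ} with the
description of the fibers in its proof are due to Delucchi and Falk. For
conditional oriented matroids, which cover the case we need,
Lemma~\ref{lem:contr} is \cite[Proposition 15]{BCK}; it is used in a
similar way in \cite{DDP}. We prove both lemmas in full. Reading $\Sal$ one
coordinate at a time goes back to the complex sign vectors of
\cite{GR,BZ}, and phase vectors are the basis of the complex matroids of
\cite{AD}. The description of geometric realizations by step functions is
taken from Besser \cite{Besser} and Drinfeld \cite{Dr}, who use it to
explain product formulas and the circle action on a cyclic set. The closest
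precedent for our action known to us is Bessis's circle action on the
Garside nerve of a cyclic Garside groupoid \cite[Section 11]{Bessis}. What
we add is the identification of $|\QQ|$ with $X$ and its consequences.

\section{Poset topology}

All posets are finite, subsets carry the induced order, and products are
ordered coordinatewise. The geometric realization $|\PP|$ of a poset $\PP$
is the space of formal convex combinations $\sum t_p\,p$ whose support is
a chain. It does not change when the order is reversed. If $\PP$ has a
greatest element, then $|\PP|$ is a cone.

\begin{lemma}[Quillen {\cite[Proposition 1.6]{Qui}}]\label{lem:quillen}
An order-preserving map $g\colon\PP\to\PP'$ induces a homotopy equivalence
if the fiber $g^{-1}(\PP'_{\leq p})$ is contractible for every
$p\in\PP'$.
\end{lemma}

\begin{definition}
A \emph{step function} in $\PP$ is a weakly increasing function $q$ with
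values in $\PP$, defined at all but finitely many points of $(0,\pi/2)$.
We identify step functions that agree outside a finite set, and we put
\[
\langle q\rangle=\frac2\pi\sum_{p\in\PP}
\operatorname{length}\bigl(q^{-1}(p)\bigr)\,p\ \in|\PP|.
\]
\end{definition}

\begin{remark}\label{rem:step}
The map $q\mapsto\langle q\rangle$ is a bijection from step functions to
$|\PP|$. Its inverse lists the support of $\sum t_p\,p$ in increasing
order and gives $p$ an interval of length $t_p\pi/2$. For
$\PP'\subseteq\PP$, we have $\langle q\rangle\in|\PP'|$ exactly when $q$
takes values in $\PP'$ outside a finite set. A step function in a power
$\PP^E$ is the same thing as an $E$-tuple of step functions in $\PP$.
\end{remark}

\section{Circle action on pairs of topes}

Let $E$ be a finite set. Sign vectors $F,G\in\{+,0,-\}^E$ are compared
coordinatewise, with $0<+$ and $0<-$. Their \emph{composition} $F\circ G$
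has entry $F_f$ if $F_f\neq0$ and $G_f$ otherwise. Their \emph{separating
set} is $S(F,G)=\{f\mid F_f=-G_f\neq0\}$.

\begin{definition}[{\cite[Section 4.1]{BLSWZ}}]
A set $\FF$ of sign vectors is the set of \emph{covectors} of an oriented
matroid if $0\in\FF$, $\FF=-\FF$, and for all $F,G\in\FF$:
\begin{itemize}
\item[(a)] $F\circ G\in\FF$;
\item[(b)] for each $f\in S(F,G)$ there is $H\in\FF$ with $H_f=0$ and
$H_g=(F\circ G)_g$ for all $g\notin S(F,G)$.
\end{itemize}
\end{definition}

From now on $\OM$ is an oriented matroid on $E\neq\emptyset$ with
covectors $\FF$. As in \cite{DF} it is loop-free: no coordinate vanishes
on all of $\FF$. Its \emph{topes} are the covectors without zero entries.
They form a set $\TT=-\TT$.

\begin{definition}
The \emph{Salvetti poset} $\Sal$ consists of the pairs
$(F,C)\in\FF\times\TT$ with $F\leq C$. Here $(F,C)\leq(F',C')$ means that
$F\geq F'$ and $C=F\circ C'$.
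\end{definition}

\begin{definition}
Let $\CC$ be the set $\{+,-\}^2$, ordered so that each of $(+,+)$, $(-,-)$
is below each of $(-,+)$, $(+,-)$. Regard a pair of topes $(T,R)$ as the
element $(T_f,R_f)_{f\in E}$ of $\CC^E$. The \emph{tope-pair poset} is
\[
\QQ=\TT\times\TT\subseteq\CC^E.
\]
The map $\rho(T,R)=(-R,T)$ reverses the order in each coordinate and has
order four. It generates a simplicial action of $\Z_4$ on $|\QQ|$.
\end{definition}

\begin{remark}
In \cite{DF}, the relation $(T,R)\leq(T',R')$ is defined by
$S(T',T)\subseteq S(T',R)\subseteq S(T',R')$. This is the same order: both
conditions say that, for each $f$, the sequence $T'_f,T_f,R_f,R'_f$
changes sign at most once.
\end{remark}

\begin{lemma}\label{lem:contr}
A nonempty set $\LL\subseteq\{+,0,-\}^E$ satisfying {\rm(a)} and {\rm(b)}
is a contractible poset.
\end{lemma}

\begin{proof}
Induct on the number of coordinates; with none, $\LL$ is a point. Let
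$\delta$ erase one coordinate $f$. The set $\delta\LL$ inherits (a) and
(b), so it is contractible. By Lemma~\ref{lem:quillen} it suffices to
contract $\KK=\{F\in\LL\mid\delta F\leq Y\}$ for each $Y\in\delta\LL$.

Call $G\in\LL$ a \emph{lift} if $\delta G=Y$. If $F\in\KK$ and $G$ is a
lift, then $F\circ G$ is a lift and $F\leq F\circ G$. So $\KK$ consists of
the elements of $\LL$ that lie below some lift. If there is a greatest
lift, $|\KK|$ is a cone. Otherwise there are lifts $Y^+$ and $Y^-$ with
entries $+$ and $-$ at $f$, and (b) gives a lift $Y^0$ with entry $0$.
Then $|\KK|$ is the union of the cones $|\LL_{\leq Y^+}|$ and
$|\LL_{\leq Y^-}|$, which meet in the cone $|\LL_{\leq Y^0}|$.
\end{proof}

\begin{lemma}\label{lem:SQ}
The map $\iota\colon\Sal\to\QQ$, $\iota(F,C)=(C,F\circ(-C))$, is
order-preserving, and all fibers $\iota^{-1}(\QQ_{\leq(T,R)})$ are
contractible. Hence $|\Sal|\simeq|\QQ|$.
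\end{lemma}

\begin{proof}
Both orders are defined coordinatewise. In one coordinate of $\Sal$, each
of $(+,+)$, $(-,-)$ is below each of $(0,+)$, $(0,-)$, and $\iota$ is the
isomorphism $(s,s)\mapsto(s,s)$, $(0,s)\mapsto(s,-s)$ onto $\CC$. Thus
$\iota$ preserves order, and $\iota(F,C)\leq(T,R)$ holds if and only if
\begin{equation}\label{eq:fiber}
F_f=T_f\ \text{ whenever }\ T_f=R_f,\qquad\text{and}\qquad C=F\circ T.
\end{equation}
Let $\LL$ be the set of covectors satisfying the first condition. Then
$F\mapsto(F,F\circ T)$ is an isomorphism from $\LL^{op}$ to the fiber. The
set $\LL$ contains $T$. It inherits (a) and (b) from $\FF$, since neither
operation changes an entry on which $F$ and $G$ agree. Now apply
Lemmas~\ref{lem:contr} and~\ref{lem:quillen}.
\end{proof}

We turn to the circle $S^1\subset\C$, which acts diagonally on the torus
$(S^1)^E$.

\begin{definition}
For $z\in(S^1)^E$ and $\theta\in\R$, put
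\[
T_z(\theta)=\bigl(\sgn\re(\exp(i\theta)z_f)\bigr)_{f\in E},
\qquad
q_z(\theta)=\bigl(T_z(\theta),\,T_z(-\theta)\bigr).
\]
Below, ``almost all $\theta$'' allows finitely many exceptions modulo
$2\pi$. Thus $q_z(\theta)\in\CC^E$ for almost all $\theta$. Define
\[
X=\{z\in(S^1)^E\mid T_z(\theta)\in\TT\text{ for almost all }\theta\}.
\]
\end{definition}

\begin{lemma}\label{lem:torus}
On $(0,\pi/2)$, the function $q_z$ is a step function in $\CC^E$. The map
$\Phi\colon(S^1)^E\to|\CC^E|$, $\Phi(z)=\langle q_z\rangle$, is a
homeomorphism.
\end{lemma}

\begin{proof}
Suppose first that there is one coordinate. If $z=\exp(i\beta)$ with
$0\leq\beta\leq\pi/2$, then
\[
q_z(\theta)=\bigl(\sgn\cos(\beta+\theta),\,\sgn\cos(\beta-\theta)\bigr)=
\begin{cases}
(+,+)&\text{for }0<\theta<\pi/2-\beta,\\
(-,+)&\text{for }\pi/2-\beta<\theta<\pi/2.
\end{cases}
\]
So $\Phi$ maps the arc from $1$ to $i$ bijectively onto the edge from
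$(+,+)$ to $(-,+)$. Replacing $z$ by $\bar z$ exchanges the two signs of
$q_z$, and replacing $z$ by $-z$ negates both. Hence the other three
quarter circles go to the other three edges of the square $|\CC|$, and
$z\mapsto q_z$ is a bijection from $S^1$ to the step functions in $\CC$.

By Remark~\ref{rem:step}, $\Phi$ is therefore a bijection for any $E$.
Turning one coordinate of $z$ through an angle $\varepsilon$ changes $q_z$
on a subset of $(0,\pi/2)$ of length at most $\varepsilon$, so $\Phi$ is
continuous. Both spaces are compact Hausdorff.
\end{proof}

\begin{theorem}\label{thm:action}
The set $X$ is $S^1$-invariant, and $\Phi$ restricts to a homeomorphism
$X\cong|\QQ|$. Thus $S^1$ acts freely on $|\QQ|$. The element $i\in S^1$
acts as $\rho$.
\end{theorem}

\begin{proof}
Multiplying $z$ by a scalar translates the argument of $T_z$, so $X$ is
invariant. By Remark~\ref{rem:step}, $\Phi(z)\in|\QQ|$ if and only if
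$T_z(\theta)\in\TT$ for almost all $\theta\in(-\pi/2,\pi/2)$. Since
$T_z(\theta+\pi)=-T_z(\theta)$ and $\TT=-\TT$, this says that $z\in X$.
Finally,
\[
q_{iz}(\theta)=\bigl(-T_z(\theta-\pi/2),\,T_z(\pi/2-\theta)\bigr)
=\rho\bigl(q_z(\pi/2-\theta)\bigr),
\]
so $\Phi(iz)=\rho\,\Phi(z)$.
\end{proof}

\section{Deconing}

\begin{definition}
Fix $e\in E$. The \emph{decones} of $\Sal$ and $\QQ$ at $e$ are
\[
d\Sal=\{(F,C)\in\Sal\mid F_e=+\},\qquad
d\QQ=\{(T,R)\in\QQ\mid T_e=R_e=+\}.
\]
We write $\QQ_e=\CC$ for the tope-pair poset of the rank-one oriented
matroid on $\{e\}$. Theorem~\ref{thm:action} identifies $|\QQ_e|$
equivariantly with $S^1$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\OM$ be a loop-free oriented matroid and $e$ any element of its
ground set. The circle action gives a homeomorphism
\[
|\QQ_e|\times|d\QQ|=S^1\times|d\QQ|\ \xrightarrow{\ \cong\ }\ |\QQ|.
\]
It is equivariant for $S^1$, hence for $\Z_4$, with the trivial action on
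$|d\QQ|$. Moreover $|d\Sal|\simeq|d\QQ|$, and therefore
\[
|\Sal|\simeq S^1\times|d\Sal|.
\]
\end{theorem}

\begin{proof}
The $e$-th coordinate of the step function $q_z$ is constantly $(+,+)$
exactly when $z_e=1$. So $\Phi$ identifies $|d\QQ|$ with
$dX=\{z\in X\mid z_e=1\}$. The equivariant map
\[
S^1\times dX\to X,\qquad(\lambda,z)\mapsto\lambda z,
\]
has the continuous inverse $z\mapsto(z_e,z/z_e)$.

Since $(+,+)$ is minimal in $\CC$, the subset $d\QQ$ is closed downwards
in $\QQ$. Also $\iota^{-1}(d\QQ)=d\Sal$. So the fibers of
$\iota\colon d\Sal\to d\QQ$ are among those of Lemma~\ref{lem:SQ}, and
$|d\Sal|\simeq|d\QQ|$ by Lemma~\ref{lem:quillen}. Altogether,
$|\Sal|\simeq|\QQ|\cong S^1\times|d\QQ|\simeq S^1\times|d\Sal|$.
\end{proof}

\begin{corollary}[Cordovil \cite{Cor}]
There is an isomorphism $\pi_1(|\Sal|)\cong\Z\times\pi_1(|d\Sal|)$.
\end{corollary}

\begin{remark}[Orbit spaces]
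We have $|d\QQ|\cong|\QQ|/S^1$, so the homeomorphism type of $|d\QQ|$ does
not depend on $e$. The abstract of \cite{DF} describes $|d\QQ|$ as the
orbit space of $\Z_4$. This should be read with $S^1$ in place of $\Z_4$,
since $|\QQ|/\Z_4\cong S^1\times|d\QQ|$.
\end{remark}

\begin{remark}[The poset map of Delucchi and Falk]
Write $\Delta(\PP)$ for the poset of nonempty chains of $\PP$.
Theorem~\ref{thm:main} also shows that the order-preserving map
$\Psi\colon\Delta(\QQ_e)\times\Delta(d\QQ)^{op}\to\QQ$ of
\cite[Section 4]{DF} is a homotopy equivalence. Indeed, the projection
$|\QQ|\to|\QQ_e|$ is $z\mapsto z_e$, a trivial bundle with fiber $|d\QQ|$.
The formulas in \cite[Remark 4.7]{DF} give $\Psi(\tau,\omega)_e=\max\tau$
and $\Psi(\{(+,+)\},\omega)=\min\omega$. So $|\Psi|$ is a map of trivial
bundles over circles that is a homotopy equivalence on the base and on one
fiber. The claim follows from the exact homotopy sequences and Whitehead's
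theorem.
\end{remark}

\section{Realizable oriented matroids}

Suppose now that $\OM$ comes from an arrangement as in the introduction.
Its covectors are the sign vectors $\sigma(x)=(\sgn\alpha_f(x))_{f\in E}$
for $x\in\R^r$. Consider the \emph{phase map}
\[
p\colon M\to(S^1)^E,\qquad
p(v)=\bigl(\alpha_f(v)/|\alpha_f(v)|\bigr)_{f\in E}.
\]
It is $S^1$-equivariant. Since
$T_{p(v)}(\theta)=\sigma(\re(\exp(i\theta)v))$ is always a covector, $p$
takes values in $X$, which we identify with $|\QQ|$.

We argue with an open cover, as in the proofs of Salvetti's theorem in
\cite{Paris,DDP}, and use the following criterion.

\begin{lemma}[McCord {\cite[Theorem 6]{McC}}]\label{lem:mccord}
Let $g\colon Y\to Z$ be continuous. Let $\mathcal U$ be an open cover of
$Z$ in which the intersection of any two members is a union of members. If
$g^{-1}(U)\to U$ is a weak homotopy equivalence for all $U\in\mathcal U$,
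then so is $g$.
\end{lemma}

\begin{theorem}
The phase map $p\colon M\to|\QQ|$ is an $S^1$-equivariant homotopy
equivalence. It restricts to a homotopy equivalence $dM\to|d\QQ|$.
\end{theorem}

\begin{proof}
For $z\in|\QQ|$, let $\mu(z)$ be the least element of its support, that
is, the value of $q_z$ at small $\theta>0$. For $(T,R)\in\QQ$, the set
$U_{T,R}=\{z\mid\mu(z)\leq(T,R)\}$ is the union of the open stars of the
vertices in $\QQ_{\leq(T,R)}$. It deformation retracts linearly onto the
cone $|\QQ_{\leq(T,R)}|$. These sets form a cover of the kind required in
Lemma~\ref{lem:mccord}.

Let $v=x+iy\in M$, and put $F=\sigma(x)$ and $G=\sigma(y)$. From
$\re(\exp(\pm i\theta)v)=x\cos\theta\mp y\sin\theta$ we get
\[
\mu(p(v))=(F\circ(-G),\,F\circ G)=\iota(F,\,F\circ(-G)).
\]
Let $K$ be the nonempty convex set of all $x\in\R^r$ with
$\sigma(x)_f=T_f$ whenever $T_f=R_f$. By \eqref{eq:fiber},
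\[
p^{-1}(U_{T,R})=\{x+iy\mid x\in K,\ \text{and }
\sigma(y)_f=-T_f\text{ whenever }\alpha_f(x)=0\}.
\]
Choose $y_0$ with $\sigma(y_0)=-T$. Moving $y$ to $y_0$ along a segment
retracts this set onto the convex set $K+iy_0$. By Lemma~\ref{lem:mccord},
$p$ is a weak homotopy equivalence.

Under the splittings $M\cong\C^*\times dM$ and $X\cong S^1\times dX$, the
map $p$ is the product of $\lambda\mapsto\lambda/|\lambda|$ and
$p|_{dM}\colon dM\to dX$. Hence $p|_{dM}$ is a weak homotopy equivalence,
and a homotopy equivalence by Whitehead's theorem. The circle acts only on
the first factors, so $p$ is an equivariant homotopy equivalence.
\end{proof}

\end{document}
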